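\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof of $SO(2)$ symmetry]{A short proof of the $SO(2)$ symmetry of noncollapsed translating solitons in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's theorem that convex noncollapsed translating solitons in $\R^4$ have $SO(2)$ symmetry. One explicit barrier replaces the canonical neighborhoods and the classification results used in the earlier proofs.
\end{abstract}

\maketitle

\section{Introduction}

Type II singularities of the mean convex mean curvature flow are modeled on translating solitons. For embedded flows these models, like all other blow-up limits, are convex and noncollapsed ancient solutions; see White \cite{Whi03}, Sheng--Wang \cite{SW09}, Andrews \cite{And12} and Haslhofer--Kleiner \cite{HK17}. At large scales a nonflat solution of this kind looks like a round cylinder, and one would like to know how much of the symmetry of the cylinder it inherits.

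Under uniform 2-convexity the only such translator is the Bowl soliton. This is due to Haslhofer \cite{Has15}, and Brendle--Choi \cite{BC19} extended it to noncompact strictly convex ancient solutions in $\R^3$. In $\R^4$ there are further examples, constructed by Wang \cite{Wan11} and Hoffman--Ilmanen--Mart\'in--White \cite{HIMW19}, which have only a circle of rotational symmetries. Zhu showed that this circle is always present. We say that a set has \emph{$SO(2)$ symmetry} if it is invariant under all rotations about some affine subspace of codimension two.

\begin{Th}[Zhu \cite{Zhu22}]\label{main}
Let $M^3\subset\R^4$ be a smooth, complete, convex and noncollapsed translating soliton whose mean curvature attains its maximum at a tip. Then $M$ is $SO(2)$ symmetric.
\end{Th}

Zhu's proof uses the Brendle--Choi classification to show that, in the main case, every point far from the tip has a neighborhood close to $S^1\times\R^2$ or to $\mathrm{Bowl}^2\times\R$. He proves a symmetry improvement theorem for each of the two models, and then patches the resulting local rotation fields together. Choi--Haslhofer--Hershkovits \cite[Theorem 2.5]{CHH23} found a shorter argument. It also relies on the Brendle--Choi classification, and in addition on the uniqueness of cylindrical tangent flows \cite{CM15} and on their theorem excluding wing-like flows \cite{CHH24}.

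The proof given here needs none of these results. It uses two basic facts about noncollapsed flows, which the earlier proofs use as well: the estimate $|\nabla H|\le \gamma H^2$, and the subsequential convergence of blow-downs to cylinders. The tip, the dimension and the soliton equation play no role, so we prove the following statement.

\begin{Th}\label{general}
Let $M_t\subset\R^{n+1}$, $n\ge 2$, $t\le0$, be a convex noncollapsed ancient solution of the mean curvature flow. Then the hypersurfaces $M_t$ have $SO(2)$ symmetry about a common axis.
\end{Th}

Section \ref{prelim} recalls the two facts and derives a lower bound for $H$. Section \ref{improve} contains a single symmetry improvement theorem, and section \ref{final} iterates it. We measure the symmetry of a whole time slice with one rotation field $K$, by the inequality $|\langle K,\nu\rangle|\le\eps H|x|^3$. The improvement has three ingredients:
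\begin{enumerate}
\item With $\rho^2=R^2+|x|^2$ and suitable constants $a,R$, the function $H\rho^3-a\rho^2$ is a positive supersolution of the Jacobi equation on the whole rescaled flow. So the inequality persists forward in time, up to a constant.
\item The quotient $\langle K,\nu\rangle/H$ scales like length squared. A bound by $|x|^3$ therefore improves by itself when we pass to a smaller scale. This handles every point outside the unit ball, whatever the geometry there may be.
\item Inside the unit ball the flow is close to a cylinder, where the Jacobi equation can be solved explicitly. The leading term is removed by moving the axis of $K$.
\end{enumerate}

The idea of improving symmetry from scale to scale is that of Brendle--Choi \cite{BC19}, and (3) is a version of the mode analysis in \cite{BC19,Zhu22}. Passing to a limit of normalized Jacobi fields follows \cite{Bre13,Has15,CHH23}. Barriers of the form $H-c$ appear in \cite{BC19,ADS20}. Zhu \cite{Zhu22} multiplies $H-c$ by a weight along the line factor of $\mathrm{Bowl}^2\times\R$, where the cross term with $\nabla H$ is small because the model splits. The new observation is that the gradient estimate alone absorbs this cross term, so that no model is needed. The resulting bound plays the role of the non-concentration estimates of Simon \cite{Sim93} and Sun--Wang--Xue \cite{SWX25}.

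Finally, we note that only the proof of Theorem \ref{general} is new. Special cases in higher dimensions are in \cite{Zhu21,DZ22}, and the statement is contained in the much stronger classification of ancient cylindrical flows by Bamler--Lai \cite{BL25}.

\section{Preliminary}\label{prelim}

Throughout, $M_t=\partial\Omega_t$, $t\le 0$, is a smooth, properly embedded mean curvature flow in $\R^{n+1}$, $n\geq2$, where the domains $\Omega_t$ are closed and convex. It is \emph{noncollapsed}: $H>0$, and there is $\alpha>0$ such that each $x\in M_t$ lies in a closed ball of radius $\alpha/H(x,t)$ contained in $\Omega_t$. The domains shrink as $t$ increases. We write $\nu$ for the inward normal, $D$ for the Euclidean gradient, $\nabla$ for the gradient on $M_t$, and $B_R$ for the open ball of radius $R$ about the origin. Constants $C,C_1,C_2$ depend only on $n$ and $\alpha$.

For $r>0$ we consider the rescaled flow
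\[
M^r_t=r^{-1}M_{r^2t}=\partial\Omega^r_t ,
\]
which is noncollapsed with the same $\alpha$. For $1\le k\le n$ we write $x=(z,y)\in\R^{k+1}\times\R^{n-k}$ and denote the shrinking cylinder by
\[
\Sigma_t=\{|z|^2=-2kt\},\qquad t<0 .
\]
The next theorem is all that we take from the theory of noncollapsed flows.

\begin{Th}[\cite{Whi03,HK17}]\label{HK}\leavevmode
\begin{enumerate}
\item There is $\gamma=\gamma(n,\alpha)$ such that $|\nabla H|\le\gamma H^2$ everywhere.
\item Every sequence $r_j\to\infty$ has a subsequence such that, for some $1\le k\le n$ and after an orthogonal change of coordinates, $\Omega^{r_j}_t$ converges to $\{|z|^2\le-2kt\}$ and $M^{r_j}_t$ converges to $\Sigma_t$, smoothly and with multiplicity one on compact subsets of $\R^{n+1}\times(-\infty,0)$.
\end{enumerate}
\end{Th}

These come from the curvature estimate and the structure theorem for ancient solutions in \cite{HK17} (Theorems 1.8 and 1.14 of the arXiv version). A hyperplane does not occur in (2), since Huisken's monotonicity formula \cite{Hui90} would then force $M_t$ to be flat. We allow $k$ and the coordinates to depend on the subsequence.

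The radius of $\Sigma_{-1}$ satisfies $1<\sqrt{2k}<2n$. Hence, for all large $r$,
\begin{equation}\label{position}
B_1\subset\Omega^r_{-1}\qquad\text{and}\qquad M^r_{-1}\cap B_{2n}\neq\emptyset .
\end{equation}

\begin{Lemma}\label{lower}
Let $R>0$ and $\rho=\sqrt{R^2+|x|^2}$. For all sufficiently large $r$ we have $H\rho\ge \frac{\alpha R}{2n}$ on $M^r_t$, $-1\le t\le0$.
\end{Lemma}

\begin{proof}
By Theorem \ref{HK}(2), if $r$ is large then every ball in $\Omega^r_{-1}$ that meets $B_R$ has radius less than $2n$. A point $x\in M^r_t$ lies in a ball of radius $\alpha/H$ contained in $\Omega^r_t\subset\Omega^r_{-1}$. Shrink this ball towards the origin by the factor $R/\rho(x)\le1$. The new ball meets $B_R$, and it stays in $\Omega^r_{-1}$ by convexity and (\ref{position}). Thus $\alpha R/(H\rho)<2n$.
\end{proof}

Taking $R=1$, we obtain for all large $r$
\begin{equation}\label{far}
H|x|\ge\frac{\alpha}{3n}\qquad\text{on } M^r_t\setminus B_1,\quad -1\le t\le 0 .
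\end{equation}

The Jacobi operator of the flow is $P=\partial_t-\Delta-|A|^2$, where $\partial_t$ is taken along the normal trajectories. Time translations and rigid motions take solutions to solutions, so $PH=0$ and $P\langle K,\nu\rangle=0$ for every Killing field $K$ of $\R^{n+1}$.

\section{Symmetry Improvement}\label{improve}

We use the normalized rotation fields of \cite{BC19,Zhu22}, written in a form that is easy to perturb.

\begin{Def}
A normalized rotation field is a vector field $K=\xi\,D\eta-\eta\,D\xi$, where $\xi,\eta$ are affine functions on $\R^{n+1}$ with orthonormal gradients.
\end{Def}

The model is $K_0=x_1e_2-x_2e_1$. In general $K$ generates the rotations about the axis $\{\xi=\eta=0\}$, and $|K|^2=\xi^2+\eta^2$. So if a sequence $K_j$ is bounded along a bounded sequence of points, then $\xi_j,\eta_j$ subconverge, and the limit of $K_j$ is again a normalized rotation field. If $D\xi,D\eta$ are merely linearly independent, the Gram--Schmidt process shows that $\xi\,D\eta-\eta\,D\xi$ is $|D\xi\wedge D\eta|$ times a normalized rotation field.

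\begin{Def}\label{symmetric}
The flow is $\eps$ symmetric at scale $r$ if there is a normalized rotation field $K$ such that
\[
|\langle K,\nu\rangle|\le\eps H|x|^3\ \text{ on } M^r_{-1},\qquad |K|\le 2n\ \text{ on } M^r_{-1}\cap B_{5n}.
\]
\end{Def}

As in \cite{Zhu22}, the second condition excludes the rotations of the flat factor of the cylinder.

\begin{Lemma}\label{rigid}
Let $K=\xi\,D\eta-\eta\,D\xi$ be a normalized rotation field which is tangent to $\Sigma_{-1}$ and satisfies $|K|\le 2n$ on $\Sigma_{-1}\cap B_{5n}$. Then $\xi=x_1$ and $\eta=x_2$ after an orthogonal change of the coordinates $z$.
\end{Lemma}

\begin{proof}
The flow of $K$ preserves $\Sigma_{-1}$, hence also $\{z=0\}$. So $K(z,y)=(Sz,Ty+b)$ with $S,T$ skew-symmetric. Their ranks are even and add up to two, so one of them vanishes. If $S=0$, then $D\xi$ lies in the $y$-space. For $|z|^2=2k$, the points $(z,0)\pm3nD\xi$ lie in $\Sigma_{-1}\cap B_{5n}$, and $|K|\ge|\xi|\ge3n$ at one of them, a contradiction. Hence $T=0$ and $D\xi,D\eta$ lie in the $z$-space. Since $K$ takes values in their span, $b=0$. Thus $K(0)=0$, which means $\xi(0)=\eta(0)=0$.
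\end{proof}

The following weighted maximum principle is the key to the proof.

\begin{Lemma}\label{barrier}
There is $C_1$ such that the following holds for all sufficiently large $r$. If $\eps\ge0$ and $K$ is a Killing field with $|\langle K,\nu\rangle|\le\eps H|x|^3$ on $M^r_{-1}$, then
\[
|\langle K,\nu\rangle|\le C_1\eps H(1+|x|)^3\qquad\text{on } M^r_t,\quad -1\le t\le0 .
\]
\end{Lemma}

\begin{proof}
Let $a=6n(n+\gamma)$, $R=4na/\alpha$, $\rho=\sqrt{R^2+|x|^2}$, and
\[
\Phi=H\rho^3-a\rho^2 .
\]
For large $r$ and $-1\le t\le 0$, Lemma \ref{lower} gives $H\rho\ge2a>1$. In particular
\begin{equation}\label{size}
a\rho^2\le\tfrac12H\rho^3\le\Phi\le H\rho^3 .
\end{equation}
A function $\psi$ on $\R^{n+1}$ satisfies $(\partial_t-\Delta)\psi=-\operatorname{tr}_{TM}D^2\psi$ along the flow. We have $|D(\rho^3)|\le3\rho^2$, $D^2(\rho^3)\le6\rho\,\mathrm{Id}$ and $D^2(\rho^2)=2\,\mathrm{Id}$. Using $PH=0$, Theorem \ref{HK}(1) and $|A|^2\ge H^2/n$, we get
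\begin{align*}
P(H\rho^3)&=-H\operatorname{tr}_{TM}D^2(\rho^3)-2\langle\nabla H,\nabla(\rho^3)\rangle\\
&\ge-6nH\rho-6\gamma H^2\rho^2\ge-\tfrac an H^2\rho^2,\\
P(-a\rho^2)&=2na+a|A|^2\rho^2>\tfrac an H^2\rho^2 .
\end{align*}
Therefore $P\Phi>0$. The quotient $v=\langle K,\nu\rangle/\Phi$ satisfies
\[
(\partial_t-\Delta)v=2\langle\nabla\log\Phi,\nabla v\rangle-\frac{P\Phi}{\Phi}\,v ,
\]
so it has no positive maximum and no negative minimum with $t>-1$. Since $K$ grows at most linearly, (\ref{size}) shows that $v\to0$ as $|x|\to\infty$, uniformly in $t$. It also shows that $|v|\le2\eps$ at $t=-1$. Hence $|v|\le2\eps$ throughout, and $|\langle K,\nu\rangle|\le2\eps H\rho^3$.
\end{proof}

Next we solve the Jacobi equation on the cylinder.

\begin{Lemma}\label{linear}
Suppose that $Pu=0$ and $|u|\le H(1+|x|)^3$ on $\Sigma_t$ for $-1<t<0$, and that $u$ has mean zero on every orbit of $K_0$. Then there are affine functions $\ell_1,\ell_2$ of $y$, with coefficients bounded by $C$, such that for all $0<\lambda\le\frac12$
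\[
|u-\ell_1\nu_1-\ell_2\nu_2|\le C\lambda^{\frac2n-1}H|x|^3\qquad\text{on }\Sigma_{-\lambda^2}\cap B_2 .
\]
\end{Lemma}

\begin{proof}
Put $\theta=z/|z|\in S^k$ and $w=u/H$. Since $H$ depends only on $t$ and $PH=0$,
\begin{equation}\label{heat}
\partial_tw=\Delta_yw+\frac1{-2kt}\Delta_{S^k}w .
\end{equation}
For each $\theta$, let $g(\theta,\cdot,t)$ be the convolution of $w(\theta,\cdot,-\frac12)$ with the heat kernel of $\R^{n-k}$ at time $t+\frac12$. Then $g$ is smooth up to $t=0$, and $g,\partial_tg,D_yg,D_y^2g$ are bounded by $C$ for $|y|\le2$, $-\frac14\le t\le0$. In the same range, with $t<0$, the expansion of the heat kernel of $S^k$ (see Appendix \ref{app}) gives
\begin{equation}\label{expansion}
w(\theta,y,t)=\int_{S^k}\Big(1+(k+1)\sqrt{-2t}\,\langle\theta,\theta'\rangle\Big)g(\theta',y,t)\,d\theta'+O\big(|t|^{1+\frac1k}\big),
\end{equation}
where $d\theta'$ has total mass one and the implied constant depends only on $n$.

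Like $w$, the function $g$ has mean zero on the orbits of $K_0$. So it is orthogonal on $S^k$ to $1,\theta_3,\dots,\theta_{k+1}$. Since $\sqrt{-2t}\,\theta_i=x_i/\sqrt k$, formula (\ref{expansion}) becomes
\[
w=x_1g_1+x_2g_2+O\big(|t|^{1+\frac1k}\big),\qquad g_i(y,t)=\frac{k+1}{\sqrt k}\int_{S^k}\theta_i'\,g(\theta',y,t)\,d\theta' .
\]
Let $\ell_i$ be the first order Taylor polynomial of $-kg_i(\cdot,0)$ at $y=0$. On $\Sigma_t$ we have $\nu_i/H=-x_i/k$ for $i=1,2$. Thus, at $t=-\lambda^2$,
\[
H^{-1}|u-\ell_1\nu_1-\ell_2\nu_2|\le C|z|(|y|^2+\lambda^2)+C\lambda^{2+\frac2k}\le C\lambda^{\frac2n-1}|x|^3 .
\]
In the last step we used $\lambda\le|x|$, $k\le n$ and $\lambda^{\frac2n-1}\ge1$.
\end{proof}

\begin{Th}\label{improvement}
There are $\lambda\in(0,\frac12]$, $\eps_0>0$ and $r_0>0$ with the following property. If the flow is $\eps$ symmetric at scale $r$, where $0<\eps\le\eps_0$ and $r\ge r_0$, then it is $\frac\eps2$ symmetric at scale $\lambda r$.
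\end{Th}

\begin{proof}
Fix $\lambda\le\frac12$ with $C_2\lambda^{2/n}\le\frac14$, where $C_2=C_2(n,\alpha)$ is the constant found in Step 3 below. Suppose that no $\eps_0,r_0$ work. Then there are $r_j\to\infty$ and positive $\eps_j\to0$ such that the flow is $\eps_j$ symmetric at scale $r_j$, with a field $K_j=\xi_jD\eta_j-\eta_jD\xi_j$, but is not $\frac{\eps_j}2$ symmetric at scale $\lambda r_j$.

After passing to a subsequence, $M^j_t:=M^{r_j}_t$ converges to $\Sigma_t$. By (\ref{position}) and Definition \ref{symmetric} we may also assume that $\xi_j,\eta_j$ converge. The limit of $K_j$ satisfies the hypotheses of Lemma \ref{rigid}, so we can choose coordinates in which $\xi_j\to x_1$ and $\eta_j\to x_2$.

\medskip
\noindent\textbf{Step 1:} We pass to a Jacobi field on the cylinder.

The functions $u_j=\eps_j^{-1}\langle K_j,\nu\rangle$ solve $Pu_j=0$ on $M^j_t$. By Lemma \ref{barrier},
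\begin{equation}\label{uj}
|u_j|\le C_1H(1+|x|)^3\qquad\text{for }-1\le t\le0 .
\end{equation}
By interior parabolic estimates, a subsequence converges locally smoothly to a solution of $Pu=0$ on $\Sigma_t$, $-1<t<0$, with the same bound.

Choose rigid motions $\Gamma_j\to\mathrm{Id}$ whose first two components are $\xi_j,\eta_j$. If $\phi\in C_c^\infty(\R^{n+1})$ is constant on the orbits of $K_0$, then $(\phi\circ\Gamma_j)K_j$ is divergence free. The divergence theorem on $\Omega^{r_j}_t$ gives $\int_{M^j_t}(\phi\circ\Gamma_j)u_j=0$, and in the limit $\int_{\Sigma_t}\phi u=0$. Hence $u$ has mean zero on every orbit of $K_0$. By linearity, Lemma \ref{linear} applies to $u$ with its constants multiplied by $C_1$. Let $\ell_1,\ell_2$ be the resulting affine functions.

\medskip
\noindent\textbf{Step 2:} We move the axis.

Define
\[
\tilde\xi_j=\xi_j-\eps_j\ell_2,\qquad\tilde\eta_j=\eta_j+\eps_j\ell_1,\qquad\tilde K_j=\tilde\xi_jD\tilde\eta_j-\tilde\eta_jD\tilde\xi_j .
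\]
Then $\tilde K_j$ is $\sigma_j$ times a normalized rotation field, where $\sigma_j=|D\tilde\xi_j\wedge D\tilde\eta_j|\to1$. Expanding the products, we find that
\begin{equation}\label{Y}
\eps_j^{-1}(\tilde K_j-K_j)\ \longrightarrow\ -\ell_1e_1-\ell_2e_2+x_1D\ell_1+x_2D\ell_2
\end{equation}
in the finite dimensional space of affine vector fields.

\medskip
\noindent\textbf{Step 3:} We show that for all large $j$
\begin{equation}\label{goal}
|\langle\tilde K_j,\nu\rangle|\le C_2\lambda^{\frac2n-1}\eps_jH|x|^3\qquad\text{on }M^j_{-\lambda^2},
\end{equation}
with $C_2$ independent of $\lambda$.

The vectors $D\ell_i$ are tangent to the cylinder. So by (\ref{Y}) the functions $\eps_j^{-1}\langle\tilde K_j,\nu\rangle$ converge locally uniformly to $u-\ell_1\nu_1-\ell_2\nu_2$. Since $H|x|^3>0$ on $\Sigma_{-\lambda^2}$, Lemma \ref{linear} gives (\ref{goal}) for $|x|\le1$.

For $|x|\ge1$ and large $j$, (\ref{Y}) gives $|\tilde K_j-K_j|\le C\eps_j|x|$. By (\ref{uj}) and (\ref{far}),
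\[
|\langle\tilde K_j,\nu\rangle|\le8C_1\eps_jH|x|^3+C\eps_j|x|\le C\eps_jH|x|^3 .
\]
As $\lambda^{\frac2n-1}\ge1$, this proves (\ref{goal}).

\medskip
\noindent\textbf{Step 4:} We rescale.

The field $K_j'(x)=(\sigma_j\lambda)^{-1}\tilde K_j(\lambda x)$ is a normalized rotation field. On the hypersurface $M^{\lambda r_j}_{-1}=\lambda^{-1}M^j_{-\lambda^2}$, the estimate (\ref{goal}) becomes
\[
|\langle K_j',\nu\rangle|\le\sigma_j^{-1}C_2\lambda^{\frac2n}\eps_jH|x|^3\le\frac{\eps_j}2H|x|^3
\]
for large $j$. Moreover $K_j'\to K_0$, $M^{\lambda r_j}_{-1}\to\Sigma_{-1}$, and $|K_0|\le\sqrt{2k}<2n$ on $\Sigma_{-1}$. So the second condition of Definition \ref{symmetric} also holds for large $j$. The flow is then $\frac{\eps_j}2$ symmetric at scale $\lambda r_j$, a contradiction.
\end{proof}

\section{The proof of the main theorem}\label{final}

The iteration starts from the following lemma.

\begin{Lemma}\label{start}
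For every $\eps>0$, the flow is $\eps$ symmetric at all sufficiently large scales.
\end{Lemma}

\begin{proof}
Suppose this fails along $r_j\to\infty$. We may assume that $M^{r_j}_{-1}\to\Sigma_{-1}$. Let $L=5n+3n/(\alpha\eps)$. By (\ref{far}), $|\langle K_0,\nu\rangle|\le|x|\le\eps H|x|^3$ on $M^{r_j}_{-1}\setminus B_L$ for large $j$. On $\Sigma_{-1}$ we have $\langle K_0,\nu\rangle=0$, $H|x|^3>0$ and $|K_0|<2n$. So for large $j$ the field $K_0$ satisfies the conditions of Definition \ref{symmetric} inside $B_L$ as well, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Fix $r\ge r_0$ so large that (\ref{position}) and Lemma \ref{barrier} hold. For all large integers $m$, the flow is $\eps_0$ symmetric at scale $\lambda^{-m}r$ by Lemma \ref{start}. Applying Theorem \ref{improvement} $m$ times, we see that it is $2^{-m}\eps_0$ symmetric at scale $r$. By (\ref{position}) and Definition \ref{symmetric}, the corresponding fields subconverge as $m\to\infty$ to a normalized rotation field tangent to $M^r_{-1}$. By Lemma \ref{barrier} with $\eps=0$, it is tangent to $M^r_t$ for all $t\in[-1,0]$.

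Let $\mathcal K_r$ be the vector space of Killing fields tangent to $M_t$ for all $t\in[-r^2,0]$. We have shown that $\mathcal K_r$ contains a normalized rotation field for all large $r$. These spaces are finite dimensional and decrease with $r$, so they are eventually constant. Hence one normalized rotation field is tangent to every $M_t$. Since $M_t$ is a closed subset of $\R^{n+1}$, it is invariant under the rotations generated by this field.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write the soliton equation as $H=\langle V,\nu\rangle$, so that $M_t=M+tV$ is a convex ancient solution. If $H>0$, we apply Theorem \ref{general}. If $H$ is allowed to vanish somewhere, then $H\equiv0$ by the strong maximum principle, and by convexity $M$ is a hyperplane, which has $SO(2)$ symmetry.
\end{proof}

\begin{Rem}
Averaging $H=\langle V,\nu\rangle$ over the rotations shows that the component of $V$ parallel to the axis is again a velocity of $M$. If $M$ is strictly convex its velocity is unique, so the axis is parallel to $V$.
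\end{Rem}

\appendix

\section{Heat kernel estimate}\label{app}

We justify (\ref{expansion}). Let $p_s$ be the heat kernel of the unit sphere $S^k$ with respect to $d\theta'$. Define $s=s(t)$ by $e^{-ks}=\sqrt{-2t}$, so that $s(-\frac12)=0$ and $s'=1/(-2kt)$. For $-\frac12<t<0$ we have
\[
w(\theta,y,t)=\int_{S^k}p_{s(t)}(\theta,\theta')\,g(\theta',y,t)\,d\theta' .
\]
Indeed, both sides solve (\ref{heat}), agree at $t=-\frac12$, and grow at most cubically in $y$. By the maximum principle their difference is bounded by $\delta e^{Ct}(1+|y|^2)^2$ for every $\delta>0$.

The eigenvalues of $-\Delta_{S^k}$ are $l(l+k-1)$, $l\ge0$, and $p_s=\sum_l e^{-l(l+k-1)s}Z_l$, where $Z_l$ is the kernel of the projection onto the spherical harmonics of degree $l$. Here $Z_0=1$, $Z_1=(k+1)\langle\theta,\theta'\rangle$, and $|Z_l|$ is at most the dimension of the eigenspace, which grows polynomially in $l$. For $t\ge-\frac14$ we have $s\ge\frac{\log2}{2k}$. So the terms with $l\ge2$ add up to at most $Ce^{-2(k+1)s}=C(-2t)^{1+\frac1k}$. Since $|g|\le C$ for $|y|\le2$, this gives (\ref{expansion}).

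\end{document}
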